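\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rhproblem}[theorem]{RH problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bj}{\mathbf j}
\newcommand{\wc}{w_{\rm cri}}
\newcommand{\Gi}{\Gamma_{\rm in}}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\title{Orthogonal polynomials in the spherical ensemble with insertions: uniform asymptotics in all phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

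\begin{document}
\maketitle

\begin{abstract}
Let $P_{n,N}$ be the monic planar orthogonal polynomial of degree $n$ for the weight
$$\frac{|z-w|^{2NQ_1}}{(1+|z|^2)^{N(1+Q_0+Q_1)+1}},\qquad Q_0,Q_1,w>0 .$$
Byun, Forrester, Kuijlaars and Lahiry found its strong asymptotics for fixed $n-N$ and fixed parameters in the pre-critical phase. We remove both restrictions. The asymptotics of the polynomials, their norms and their zeros are obtained for every $w>0$ and all degrees $1\le n\le(1+Q_0-\varepsilon)N$. The formulas involve the Hastings--McLeod solution of the Painlev\'e II equation and are uniform through the phase transition, whatever the rate at which it is approached. We also find the strong asymptotics for any number of macroscopic integer charges with disjoint spherical caps, no two charges being antipodal. There the zeros are governed by a shortest path problem.
\end{abstract}

\tableofcontents

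\section{Introduction and statement of results}

\subsection{The Coulomb gas and its planar orthogonal polynomials}

Consider $N$ unit charges on a sphere of radius $\frac12$, with logarithmic interaction and at inverse temperature $2$, together with two pinned charges $NQ_0$ and $NQ_1$. A stereographic projection sends the pinned charges to $\infty$ and to a point $w>0$. The mobile charges then form a determinantal point process with weight
\begin{equation}\label{weight}
e^{-NV(z)}=\frac{|z-w|^{2NQ_1}}{(1+|z|^2)^{NT+1}},\qquad T=1+Q_0+Q_1 .
\end{equation}
For $n<N(1+Q_0)$, define monic polynomials $P_{n,N}$ of degree $n$ by
$$\int_\C P_{n,N}(z)\overline{P_{l,N}(z)}\,e^{-NV(z)}\,dA(z)=h_{n,N}\,\delta_{n,l},\qquad dA=dx\,dy .$$
Those with $n<N$ determine the correlation kernel and the partition function.

Each pinned charge is the centre of a spherical cap covering the fraction $Q_j/T$ of the sphere \cite{BDSW,BFL}. The two caps overlap exactly when $w>\wc$, where
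$$1/\wc=\sqrt{Q_0(1+Q_1)}+\sqrt{Q_1(1+Q_0)} .$$
The triple $\bp=(Q_0,Q_1,w)$ is called \emph{pre-critical}, \emph{critical} or \emph{post-critical} according as $w>\wc$, $w=\wc$ or $w<\wc$.

The main theorem of Byun, Forrester, Kuijlaars and Lahiry \cite{BFKL} gives the strong asymptotics of $P_{n,N}$ for fixed pre-critical $\bp$ and fixed $n-N$. In the other phases the partition function has been studied through a duality with the Jacobi ensemble \cite{BFL,BCMS}. The general theory of Hedenmalm and Wennman \cite{HW}, applied to point insertions in \cite{BYY}, describes planar orthogonal polynomials outside and near a smooth outer boundary of the droplet. It does not locate the zeros and does not apply at the transition.

The closest model for the present work is that of Balogh, Bertola, Lee and McLaughlin \cite{BBLM} on the Gaussian weight with one insertion. They treat three separate regimes: the two phases at fixed parameters, and a critical window of width $N^{-2/3}$ in which Painlev\'e II appears. We obtain the spherical counterparts of all three, in a form that also covers every intermediate scale. For Gaussian weights with several insertions, strong asymptotics are known for charges of bounded size \cite{LY}, and for two equal macroscopic charges when the zeros lie on an interval \cite{KKL}. The free energy of a droplet with several small holes is studied in \cite{Rou}. Our last theorem gives the polynomials for an arbitrary number of macroscopic holes on the sphere.

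\subsection{Statement of results}

The weight \eqref{weight} depends only on $NQ_1$, $N(1+Q_0)$ and $w$. Hence
\begin{equation}\label{rescale}
P_{n,N}(z;\bp)=P_{n,n}(z;\bp_t),\qquad \bp_t=\Big(\frac{1+Q_0-t}{t},\frac{Q_1}{t},w\Big),\quad t=\frac nN,
\end{equation}
and likewise for the norms. Results on $P_N:=P_{N,N}$ and $h_N:=h_{N,N}$ that are locally uniform in $\bp\in(0,\infty)^3$ therefore cover all $n/N$ in compact subsets of $(0,1+Q_0)$. Put
\begin{align*}
\cV(z)&=(1+Q_1)\log z+(1+Q_0)\log(z+1/w)-Q_1\log(z-w),\\
\phi(z)&=(1+Q_0)\log(1+wz)+Q_1\log(1-w/z)-\log z ,
\end{align*}
both real on $(w,\infty)$. Then $\phi'=p_2/p_3$ with
$$p_2(z)=Q_0z^2-\big(1/w+(Q_0-Q_1)w\big)z+1+Q_1,\qquad p_3(z)=z(z-w)(z+1/w).$$
A positively oriented Jordan curve is \emph{admissible} if $[0,w]$ is inside it and $(-\infty,-1/w]$ is outside.

We use the following facts from \cite[Theorem 1.1, \S2.2, \S3]{BFKL}. For $w>\wc$ there are $c_0>w$ and $z_1=\overline{z_2}$, $\Im z_1>0$, such that with
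$$R(z)=Q_0^2\,(z-z_1)(z-z_2)(z-c_0)^2/p_3(z)^2$$
the \emph{mother body} $d\mu_0=\frac1{2\pi}|R|^{1/2}|dz|$ is a probability measure on an arc $\Gamma_0$ from $z_1$ to $z_2$. This arc meets $\mathbb R$ only in $(-1/w,0)$. With $g(z)=\int\log(z-u)\,d\mu_0(u)$ and $\sqrt{R(z)}\sim Q_0/z$,
\begin{equation}\label{gR}
2g'=\cV'-\sqrt R,\qquad \Re\int_{z_1}^{c_0}\sqrt R\,dz>0 .
\end{equation}
The function $\Re(\cV-2g)$ is constant on $\Gamma_0$, and strictly larger on the rest of an admissible curve $\Gamma\supset\Gamma_0$. By \cite[Theorems 1.5, 1.7, 1.8]{BFKL}, for fixed pre-critical $\bp$ the limiting zero distribution is $\mu_0$, and for $z\notin\Gamma_0$
\begin{equation}\label{old}
P_N(z)=\Pi(z)e^{Ng(z)}\big(1+\cO(N^{-1})\big),\qquad h_N=\pi\sqrt{\frac{2\pi}{NT}}\,\rho\,e^{N\ell_{\rm 2D}}\big(1+\cO(N^{-1})\big).
\end{equation}
Here $\rho$ is the capacity of the droplet and $\ell_{\rm 2D}$ is the constant in its variational conditions. The prefactor, written $\sqrt{\rho F_0'}$ in \cite{BFKL}, equals
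$$\Pi=\tfrac12(b+b^{-1}),\qquad b(z)=\Big(\frac{z-z_2}{z-z_1}\Big)^{1/4},\quad b(\infty)=1,$$
with the cut on $\Gamma_0$. In the remaining phases the mother body lies on a closed curve.

\begin{proposition}\label{mother}
Let $w\le\wc$. Then $p_2$ has real zeros $w<\xi_1\le\xi_2$, which coincide exactly when $w=\wc$. There is a unique admissible curve $\Gamma_0$ on which $\Re\phi=\phi(\xi_1)$, and it passes through $\xi_1$. The measure $d\mu_0=\frac1{2\pi}|\phi'||dz|$ on $\Gamma_0$ has mass one, and
\begin{equation}\label{pot}
\int\log|z-u|\,d\mu_0(u)=\begin{cases}\log|z|-Q_1\log|1-w/z|,& z\text{ outside }\Gamma_0,\\ (1+Q_0)\log|1+wz|-\phi(\xi_1),& z\text{ inside }\Gamma_0.\end{cases}
\end{equation}
\end{proposition}

For $w\le\wc$ we accordingly set $R=(\phi')^2$, $\Pi=1$, $g(z)=\log z-Q_1\log(1-w/z)$ and
$$\rho=\sqrt{(1+Q_1)/Q_0},\qquad \ell_{\rm 2D}=Q_0\log Q_0+(1+Q_1)\log(1+Q_1)-T\log T .$$
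In every phase, $c_0$ denotes the unique zero of $2p_2'p_3-p_2p_3'$ in $(w,\infty)$. Lemma \ref{curve} shows that this agrees with the notation above. The distance from criticality is measured by
\begin{equation}\label{tau}
s=N^{2/3}\tau,\qquad \tau=\begin{cases}\big(\frac34(\phi(\xi_1)-\phi(\xi_2))\big)^{2/3},& w\le\wc,\\[2pt] -\frac12\big|3\int_{z_1}^{c_0}\sqrt R\,dz\big|^{2/3},& w>\wc,\end{cases}
\end{equation}
the integral being along the line segment. Near criticality $\tau$ is asymptotic to a positive multiple of $\wc-w$ (Remark \ref{linear}). We also need
$$\kappa=\big(p_3(c_0)/Q_0\big)^{1/3},\qquad \kappa_1=\big(2\sqrt\tau/|\phi''(\xi_1)|\big)^{1/2}\quad(w<\wc),$$
with $\kappa_1=\kappa$ for $w=\wc$.

Let $q$ be the Hastings--McLeod solution of $q''=sq+2q^3$ \cite{HMcL}. It is positive, $q(s)\sim\sqrt{-s/2}$ as $s\to-\infty$, and
\begin{equation}\label{qplus}
2\sqrt\pi\,s^{1/4}e^{\frac23s^{3/2}}q(s)=1+\cO(s^{-3/2}),\qquad s\to+\infty .
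\end{equation}
With $s_\pm=\max(\pm s,0)$, define
$$\cH(s)=\int_s^\infty q(x)^2\,dx-\frac{s_-^2}{4},\qquad \eta=\frac{q(s)}{N^{2/3}(1+|s|)} .$$

\begin{theorem}\label{main}
Let $\bp_*\in(0,\infty)^3$ be arbitrary, let $\Gamma_0^*$ be the support of its mother body, and let $K\subset\overline\C\setminus\Gamma_0^*$ be compact. There is $c>0$ such that the following hold as $N\to\infty$, uniformly for $z\in K$ and for $\bp$ in a neighbourhood of $\bp_*$ independent of $N$. All quantities are evaluated at $\bp$.
\begin{itemize}
\item[(1)] If $z$ is in the unbounded component of the complement of $\Gamma_0^*$, then
$$P_N(z)=\Pi(z)e^{Ng(z)}\Big(1-\frac{\kappa\,\cH(s)}{N^{1/3}(z-c_0)}+\cO(\eta+e^{-cN})\Big).$$
The term containing $\cH$ is to be omitted if $\bp_*$ is not critical.
\item[(2)] If $\Gamma_0^*$ is closed and $z$ is inside it, then
$$P_N(z)=\Big(1+\cO\Big(\frac{N^{-1/3}}{1+|s|}\Big)\Big)\times\begin{cases}\dfrac{\kappa_1q(s)e^{\frac23s^{3/2}}}{N^{1/3}}\,\dfrac{(1+wz)^{N(1+Q_0)}e^{-N\phi(\xi_1)}}{\xi_1-z},& w\le\wc,\\[10pt] \dfrac{q(s)}{\sqrt{-s/2}}\,\Pi(z)e^{Ng(z)},& w>\wc.\end{cases}$$
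\end{itemize}
\end{theorem}

\begin{remark}
No bound on $s$ is assumed. The quantity $\eta$ is of order $N^{-1}$ for fixed pre-critical $\bp$, which gives back \eqref{old}. It is of order $N^{-2/3}$ for bounded $s$, and exponentially small for fixed post-critical $\bp$. Since $\cH(0)>0$, the correction to $\Pi e^{Ng}$ at $w=\wc$ has exact order $N^{-1/3}$.
\end{remark}

The zeros and the norms can now be described in all phases.

\begin{theorem}\label{zeros}
Let $\bp\to\bp_*\in(0,\infty)^3$ at any rate as $N\to\infty$. Then the zeros of $P_N$ tend to $\Gamma_0^*$, and their normalised counting measure converges weakly to the mother body of $\bp_*$.
\end{theorem}

\begin{theorem}\label{norm}
Uniformly for $\bp$ in compact subsets of $(0,\infty)^3$,
$$h_N=\pi\sqrt{\frac{2\pi}{NT}}\,\rho\,e^{N\ell_{\rm 2D}}\Big(1+\frac{\kappa\,\cH(s)}{c_0N^{1/3}}+\cO(\eta+N^{-1})\Big).$$
\end{theorem}

To reach every polynomial in the correlation kernel, it remains to let $t=n/N$ tend to zero. Let $x_*$ be the zero in $(-1/w,0)$ of the derivative of $\cV_0:=\cV-\log z$.

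\begin{theorem}\label{low}
Fix $\bp$ and a compact set $K\subset\overline\C\setminus\{x_*\}$. There is $\varepsilon>0$ such that $\bp_t$ is pre-critical for $t\le\varepsilon$ and, uniformly for $1\le n\le\varepsilon N$ and $z\in K$,
\begin{align*}
P_{n,N}(z)&=\Pi(z)e^{ng(z)}\big(1+\cO(N^{-1})\big),\\
h_{n,N}&=\Lambda_n\,\pi\sqrt{\frac{2\pi}{NT}}\,\rho\,e^{n\ell_{\rm 2D}}\big(1+\cO((nN)^{-1/2})\big),\qquad\Lambda_n=\frac{n!}{\sqrt{2\pi n}\,(n/e)^n},
\end{align*}
as $N\to\infty$. Here $\Pi$, $g$, $\rho$ and $\ell_{\rm 2D}$ are evaluated at $\bp_t$.
\end{theorem}

Finally, we allow more insertions. Take distinct points $w_0=\infty$ and $w_1,\dots,w_k\in\C$, no two of them antipodal. Give them charges $NQ_j\in\mathbb N$, where each $Q_j$ tends to a positive limit as $N\to\infty$. In Theorem \ref{many} and its proof, $T=1+\sum_{j=0}^kQ_j$, and $P_N$, $h_N$ refer to the weight
$$\frac{|W(z)|^2}{(1+|z|^2)^{NT+1}},\qquad W(z)=\prod_{j=1}^k(z-w_j)^{NQ_j}.$$
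The squared chordal distances to the charges are $x_0(z)=\frac1{1+|z|^2}$ and $x_j(z)=\frac{|z-w_j|^2}{(1+|z|^2)(1+|w_j|^2)}$. We assume that the limits of the closed caps $\mathcal C_j=\{x_j\le Q_j/T\}$ are pairwise disjoint. Put
\begin{gather*}
u_j=\frac{Q_j}2\log\frac{Tx_j}{Q_j}+\frac{T-Q_j}2\log\frac{T(1-x_j)}{T-Q_j},\\
\Phi_0(z)=\nu_0z^{N(T-Q_0)},\qquad\Phi_j(z)=\nu_j(z-w_j)^{NQ_j}(1+\overline{w_j}z)^{N(T-Q_j)},
\end{gather*}
with $\nu_j>0$ chosen so that $|\Phi_j|=(1+|z|^2)^{NT/2}e^{Nu_j}$. For $i\ne j$, the function $u_j-u_i$ has exactly one critical point $\xi_{ij}$ in $\mathcal C_j$, and its critical value $d_{ij}$ is positive (Lemma \ref{saddle}). Let $\Delta_{ij}=\{x_j<x_j(\xi_{ij})\}$, with boundary oriented so that $\Delta_{ij}$ is on the left, and
$$a_{ij}=\frac1{2\pi i}\oint_{\partial\Delta_{ij}}\frac{\Phi_i(u)}{\Phi_j(u)}\,du,\qquad J(z)=\{j:\ z\notin\Delta_{jl}\text{ for all }l\ne j\}.$$
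We shall see that $|a_{ij}|\asymp N^{-1/2}e^{-Nd_{ij}}$. A \emph{path} to $j$ is a sequence $\bj=(j_0,\dots,j_r)$ with $j_0=0$, $j_r=j$ and $j_{l-1}\ne j_l$. It is \emph{simple} if no index is repeated. Its length and amplitude are
$$d(\bj)=\sum_{l=1}^rd_{j_{l-1}j_l},\qquad a_\bj(z)=\prod_{l=1}^r\frac{a_{j_{l-1}j_l}}{y_l-y_{l+1}},\qquad y_l=\xi_{j_{l-1}j_l},\quad y_{r+1}=z .$$
Let $D_j$ be the least length of a path to $j$. The trivial path has $a_{(0)}=1$ and gives $D_0=0$.

\begin{theorem}\label{many}
Uniformly for $z\in\C$ bounded away from the points $\xi_{ij}$,
\begin{equation}\label{manyP}
\nu_0W(z)P_N(z)=\sum_{j\in J(z)}\Phi_j(z)\sum_{\bj}a_\bj(z)\big(1+\cO(N^{-1})\big),
\end{equation}
where $\bj$ runs over the simple paths to $j$ and each term has its own error factor. For some $c>0$,
$$h_N=\pi\,\frac{\Gamma(NQ_0)\,\Gamma(N(T-Q_0)+1)}{\Gamma(NT+1)}\big(1+\cO(e^{-cN})\big).$$
Suppose also that, for the limiting charges, the shortest path to each $j$ is unique. Then the normalised zero counting measure of $P_N$ converges weakly to a measure $\mu$. For almost every $z$, and with the limiting charges,
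\begin{equation}\label{manymu}
\int\log|z-u|\,d\mu(u)=\max_{j\in J(z)}\big(u_j(z)-u_0(z)-D_j\big)+\log\frac{|z|^{T-Q_0}}{\prod_{j\ge1}|z-w_j|^{Q_j}} .
\end{equation}
\end{theorem}

\begin{remark}
The support of $\mu$ is a macroscopic analogue of the multiple Szeg\H o curve of Lee and Yang \cite{LY}, where chains of charges also occur. We do not treat the limit $n/N\to1+Q_0$, at which the polynomials cease to be square integrable. For three or more charges we do not treat overlapping caps or non-integer $NQ_j$.
\end{remark}

\subsection{Overview of the rest of the paper}

Section \ref{S2} proves Proposition \ref{mother} and gives one formula for the spectral curve in all phases. From it we build a conformal coordinate that identifies the phase function \emph{exactly} with that of the Painlev\'e II problem, on both sides of the transition. This is what permits unbounded $s$. Section \ref{S3} turns the contour orthogonality of \cite{BFKL} into a Riemann--Hilbert (RH) problem on two curves. Section \ref{S4} analyses it and proves Theorems \ref{main}, \ref{zeros} and \ref{norm}. The Painlev\'e II parametrix goes back to \cite{BDJ}, and to \cite{BBLM} for planar polynomials; for a Painlev\'e parametrix used over an unbounded parameter range, compare \cite{CIK}. Section \ref{S5} proves Theorem \ref{low} with a Hermite parametrix, as in the birth of a cut \cite{Mo}. Section \ref{S6}, which is independent of the others, proves Theorem \ref{many} by a series of iterated Cauchy integrals in the spirit of \cite{MMS}.

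\section{The mother body and the spectral curve}\label{S2}

We repeatedly use that $\phi'=p_2/p_3$ has residues $1+Q_0$, $-(1+Q_1)$, $Q_1$ at $-1/w$, $0$, $w$.

\subsection{Proof of Proposition \ref{mother}}

The product of the zeros of $p_2$ is $\rho^2=(1+Q_1)/Q_0$, and
$$p_2(\rho)=-w\rho\Big(\big(1/w-\sqrt{Q_0(1+Q_1)}\big)^2-Q_1(1+Q_0)\Big)\le0,$$
with equality exactly when $w=\wc$. Also $w<\rho$ and $p_2(w)=Q_1(1+w^2)>0$. This gives the first claim.

The function $v=\Re\phi-\phi(\xi_1)$ is harmonic and has no critical points in the open upper half plane. It tends to $+\infty$ at $0$ and $\infty$, and to $-\infty$ at $-1/w$ and $w$. On each of $(-\infty,-1/w)$, $(-1/w,0)$ and $(0,w)$ it is monotone and has one simple zero. On $(w,\infty)$ it has either a double zero at $\xi_1$ and a simple zero beyond $\xi_2$, or a triple zero at $\xi_1$. The maximum principle excludes closed level curves in the upper half plane. So $\{v=0\}$ consists there of three disjoint arcs, and three of their six ends lie on $(w,\infty)$.

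Along each arc $\Im\phi$ is strictly monotone, while $\Im\phi=0$ on $(w,\infty)$. Each arc therefore has exactly one end on $(w,\infty)$. Thus the arcs are nested, and the middle one joins $\xi_1$ to $(-1/w,0)$. Together with its mirror image it forms an admissible curve $\Gamma_0$. If there were a second such curve, $v$ would be harmonic between the two and zero on the boundary of that region, which is impossible.

The form $-\phi'(u)\,du/(2\pi i)$ is real and non-zero along $\Gamma_0\setminus\{\xi_1\}$, and its integral is $1$. Hence it equals $d\mu_0$. By residues its Cauchy transform is $\frac{1+Q_1}z-\frac{Q_1}{z-w}$ outside $\Gamma_0$ and $\frac{1+Q_0}{z+1/w}$ inside. Integration gives \eqref{pot}, the inner constant being fixed by continuity at $\xi_1$. \qed

\medskip
The proof shows that $v>0$ between the inner and middle arcs, and $v<0$ between the middle and outer arcs. So in any neighbourhood of $\Gamma_0$ there are admissible curves $\Gi$ inside it and $\Go$ outside it with
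\begin{equation}\label{signs}
v>0\ \text{ on }\Gi\setminus\{\xi_1\},\qquad v<0\ \text{ on }\Go\setminus\{\xi_1\}.
\end{equation}
For $w<\wc$, the curve $\Gi$ passes vertically through $\xi_1$ and $\Go$ avoids $\xi_1$. For $w=\wc$ both pass through $\xi_1$, along the directions $\pm2\pi/3$ and $\pm\pi/3$ respectively.

\subsection{Spectral curve}

\begin{lemma}\label{curve}
For every $\bp$, the quartic $2p_2'p_3-p_2p_3'$ has exactly one zero $c_0$ in $(w,\infty)$, and this zero is simple. For $w>\wc$ it is the double zero of $R$, and for $w\le\wc$ it lies in $[\xi_1,\xi_2]$. Moreover
\begin{equation}\label{Rform}
R=\frac{p_2^2-\lambda p_3}{p_3^2},\qquad\lambda=\begin{cases}p_2(c_0)^2/p_3(c_0),& w>\wc,\\0,& w\le\wc.\end{cases}
\end{equation}
In particular, $R$ depends continuously on $\bp\in(0,\infty)^3$.
\end{lemma}

\begin{proof}
The leading coefficient of the quartic is $Q_0>0$. At a zero of $p_3$ its sign is opposite to that of the residue of $p_2/p_3$. Its signs at $-\infty,-1/w,0,w,+\infty$ therefore alternate, which proves the first claim. For $w\le\wc$ it is $\le0$ at $\xi_1$ and $\ge0$ at $\xi_2$.

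Let $w>\wc$. By \eqref{gR}, $R$ and $(\phi')^2$ have the same leading coefficients at $-1/w$, $0$, $w$ and $\infty$. So $p_3^2R-p_2^2$ has degree at most three and vanishes at the zeros of $p_3$. It thus equals $-\lambda p_3$, and $\lambda\ne0$ because $R$ has simple zeros. At the double zero of $R$ we get $p_2^2/p_3=\lambda\neq0$ and $(p_2^2/p_3)'=0$, so the quartic vanishes there. Finally, $c_0$ is analytic in $\bp$ and $p_2(c_0)=0$ for $w=\wc$. Hence $\lambda$ is continuous.
\end{proof}

\subsection{A conformal coordinate at the transition}

Define
$$\theta(\zeta;s)=\frac{\zeta^3}3-s\zeta,\qquad\Theta(\zeta;s)=\begin{cases}\theta(\zeta;s),& s\ge0,\\ \frac13(\zeta^2-2s)^{3/2},& s<0.\end{cases}$$
For $s<0$ the cut is the segment between $\pm i\sqrt{-2s}$, and $\Theta=\theta+s^2/(2\zeta)+\cO(\zeta^{-3})$ at infinity.

Let $\bp_*$ be critical, with phase function $\phi_*$ and double zero $\xi$ of $p_2$. The function $\zeta_*=(3(\phi_*-\phi_*(\xi)))^{1/3}$, with $\zeta_*'(\xi)>0$, is conformal near $\xi$. Let $U$ be a sufficiently small disc centred at $\xi$. By Lemma \ref{curve}, all four zeros of $R$ tend to $\xi$ as $\bp\to\bp_*$. For pre-critical $\bp$ near $\bp_*$ we move the cut of $\sqrt R$ to the \emph{short segment} $[z_2,z_1]$, keeping the branch at infinity.

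\begin{lemma}\label{conf}
For $\bp$ near $\bp_*$, the function $\chi(z)=\int_\infty^z(\sqrt R-\phi')\,du$ is analytic on $\overline\C\setminus U$, with $\chi=0$ if $w\le\wc$. There are $\ell\in\mathbb R$ and a conformal map $\zeta$ on a fixed neighbourhood of $\overline U$, real on the real line, such that
\begin{equation}\label{exact}
\varphi(z):=\phi(z)+\chi(z)-\ell=\Theta(\zeta(z);\tau)\qquad\text{near }\partial U .
\end{equation}
As $\bp\to\bp_*$, we have $\chi\to0$ and $\zeta\to\zeta_*$ uniformly, $\ell\to\phi_*(\xi)$ and $\tau\to0$. Furthermore:
\begin{itemize}
\item[(1)] if $w\le\wc$, then $\zeta(\xi_1)=-\sqrt\tau$, $\zeta'(\xi_1)=1/\kappa_1$ and $\ell=\phi(\xi_1)-\frac23\tau^{3/2}$;
\item[(2)] if $w>\wc$, then $\zeta(c_0)=0$, $\zeta(z_1)=i\sqrt{-2\tau}$ and $\varphi_++\varphi_-=0$ on $[z_2,z_1]$;
\item[(3)] $\zeta^{-1}(0)=c_0+\cO(|\tau|^{1/2})$ and $\zeta'(c_0)=1/\kappa+\cO(|\tau|^{1/2})$.
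\end{itemize}
\end{lemma}

\begin{proof}
For $w\le\wc$ we use the cubic normal form \cite{CFU,Lev}. It says that an analytic family of functions, near a point where one member has a critical point of order two, equals $\ell+\zeta^3/3-\tau\zeta$ with $\zeta$ conformal and with $\zeta,\ell,\tau$ analytic in the parameters. Matching critical points and critical values identifies $\tau$ with \eqref{tau} and gives $\ell$. Differentiating twice gives $\phi''(\xi_1)=-2\sqrt\tau\,\zeta'(\xi_1)^2$. This proves (1) for $\tau>0$. For $\tau=0$ the value of $\zeta'(\xi_1)$ follows from (3).

Let $w>\wc$ and $r(z)=\sqrt{(z-z_1)(z-z_2)}\sim z$. Away from $\xi$, the function $\sqrt R=Q_0(z-c_0)r/p_3$ tends to $\phi_*'$. Its residues agree with those of $\phi'$ up to sign, so they agree exactly for $\bp$ near $\bp_*$. Hence $\sqrt R-\phi'$ is analytic off the segment and is $\cO(z^{-2})$ at infinity. It follows that $\chi$ is single valued off the segment, and that $\chi\to0$ away from $\xi$.

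Set $\ell=(\phi+\chi)(z_1)$. Since $\varphi'=\sqrt R$, the sum $\varphi_++\varphi_-$ is constant on the segment, equal to $2\varphi(z_1)=0$. Thus $\varphi(z_2)=0$ too, and $\ell$ is real by symmetry. So $3\varphi/r^3$ is analytic in a disc slightly larger than $U$. The same holds for $\varphi/r$, and $\oint_{\partial U}\varphi\,dz/r=0$ shows that $\ell\to\phi_*(\xi)$. By the maximum principle, $3\varphi/r^3$ converges to the zero-free function $\zeta_*^3/(z-\xi)^3$. Consequently
$$\Xi=r^2\,(3\varphi/r^3)^{2/3}$$
is analytic, is positive on the real line, and tends to $\zeta_*^2$. From $\Xi^3=9\varphi^2$ we get $\Xi'(c_0)=0$ and $\Xi(c_0)=-2\tau$. Then
$$\zeta(z)=(z-c_0)\Big(\frac{\Xi(z)-\Xi(c_0)}{(z-c_0)^2}\Big)^{1/2}$$
tends to $\zeta_*$, so it is conformal. The identity $\Xi=\zeta^2-2\tau$ gives \eqref{exact} and (2).

In both cases let $y_1,\dots,y_4$ be the zeros of $R$. Their images under $\zeta$, and that of $c_0$, are $\cO(|\tau|^{1/2})$. Differentiating and squaring \eqref{exact} gives
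$$\frac{Q_0^2}{p_3(z)^2}=\zeta'(z)^2\prod_{j=1}^4\frac{\zeta(z)-\zeta(y_j)}{z-y_j}.$$
Taking $z=c_0$ proves (3).
\end{proof}

\begin{remark}\label{linear}
By the lemma, $4\kappa^2\tau\sim(\xi_2-\xi_1)^2$ for $w<\wc$, and $-2\kappa^2\tau\sim|z_1-c_0|^2$ for $w>\wc$. In the second case $p_2'(c_0)=\cO(p_2(c_0))$, so differentiating the numerator of \eqref{Rform} twice at $c_0$ gives $Q_0|z_1-c_0|^2\sim2\min_{\mathbb R}p_2$. On both sides, therefore,
$$\tau\sim-\frac{\min_{\mathbb R}p_2}{Q_0\kappa^2}\sim\frac{2\xi\sqrt{Q_1(1+Q_0)}}{Q_0\kappa^2}\Big(1-\frac w\wc\Big).$$
\end{remark}

\section{Contour orthogonality}\label{S3}

Let
$$A(z)=(1+wz)^{N(1+Q_0)},\qquad B(z)=z^N(1-w/z)^{-NQ_1},\qquad A/B=e^{N\phi}.$$
These functions are analytic and non-zero off $(-\infty,-1/w]$ and $[0,w]$ respectively. By \cite[Lemma 4.1]{BFKL}, for admissible $\Gamma$ and $0\le l\le N$,
$$\int_\C P_N(z)\overline{(z-w)}^{\,l}e^{-NV(z)}\,dA(z)=\frac{G_l}{2i}\oint_\Gamma P_N(z)(1+wz)^lz^{N-l-1}\frac{dz}{A(z)B(z)},$$
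where $G_l=\Gamma(N(1+Q_0)-l)\,\Gamma(NQ_1+l+1)/\Gamma(NT+1)$. The cases $l<N$ show that $P_N$ is orthogonal on $\Gamma$, with weight $1/(AB)$, to all polynomials of degree less than $N$.

Let $C_{\rm in}$ and $C_{\rm out}$ be the restrictions of
$$C(z)=\frac1{2\pi i}\oint_\Gamma\frac{P_N(u)}{A(u)B(u)}\frac{du}{u-z}$$
to the two sides of $\Gamma$. Moving $\Gamma$ continues them to $\C\setminus(-\infty,-1/w]$ and $\C\setminus[0,w]$. They satisfy $C_{\rm in}-C_{\rm out}=P_N/(AB)$ and $C_{\rm out}(z)=\cO(z^{-N-1})$. Since $((1+wz)^N-1)/z$ is a polynomial of degree $N-1$, the case $l=N$ gives
\begin{equation}\label{hC}
h_N=\pi G_N\,C_{\rm in}(0).
\end{equation}
By Stirling's formula,
\begin{equation}\label{stirling}
G_N=\sqrt{\frac{2\pi}{NT}}\sqrt{\frac{1+Q_1}{Q_0}}\Big(\frac{Q_0^{Q_0}(1+Q_1)^{1+Q_1}}{T^T}\Big)^N\big(1+\cO(N^{-1})\big).
\end{equation}

Given nested admissible curves $\Gi$ and $\Go$, which may touch at one point, put
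\begin{equation}\label{X}
X_1=\begin{cases}P_N/B&\text{outside }\Go,\\AC_{\rm in}&\text{inside }\Go,\end{cases}\qquad X_2=\begin{cases}BC_{\rm out}&\text{outside }\Gi,\\-P_N/A&\text{inside }\Gi.\end{cases}
\end{equation}
Then $h_N=\pi G_NX_1(0)$. The properties of $C$ give the following problem, in which $+$ denotes the left side of a contour.

\begin{rhproblem}\label{RHX}
The row vector $X=(X_1,X_2)$ is bounded and analytic off $\Gi\cup\Go$, tends to $(1,0)$ at infinity, and satisfies
$$X_+=X_-\begin{pmatrix}1&0\\e^{N\phi}&1\end{pmatrix}\ \text{on }\Go,\qquad X_+=X_-\begin{pmatrix}1&-e^{-N\phi}\\0&1\end{pmatrix}\ \text{on }\Gi .$$
\end{rhproblem}

\section{Riemann--Hilbert analysis}\label{S4}

We enlarge $K$ so that its part in each component of $\overline\C\setminus\Gamma_0^*$ is the closure of a domain, and so that its interior contains $\infty$, $[0,w]$ and the original set. When $\Gamma_0^*$ is closed, we take $\Gi$ and $\Go$ so near to it that $K$ avoids the closed region between them.

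\subsection{Away from criticality}\label{away}

\emph{Post-critical $\bp_*$.} Take the curves \eqref{signs} for $\bp_*$, and translate $\Gi$ so that it passes through $\xi_1(\bp)$. Since $\phi''(\xi_1)<0$, the inequalities persist for $\bp$ near $\bp_*$. RH problem \ref{RHX} gives
$$X_1(z)=1+\frac1{2\pi i}\oint_{\Go}\frac{X_2e^{N\phi}}{u-z}\,du,\qquad X_2(z)=-\frac1{2\pi i}\oint_{\Gi}\frac{X_1e^{-N\phi}}{u-z}\,du .$$
The curves are disjoint and $v\le-c$ on $\Go$. Substituting the second equation into the first yields $\sup_{\Gi}|X_1-1|=\cO(e^{-cN})\sup_{\Gi}|X_1|$. Hence $X_1=1+\cO(e^{-cN})$ on $\Gi$ and on $K$. Laplace's method at $\xi_1$ then gives, uniformly on $K$,
\begin{equation}\label{postX}
X_2(z)=\frac{e^{-N\phi(\xi_1)}}{\sqrt{2\pi N|\phi''(\xi_1)|}}\,\frac{1+\cO(N^{-1})}{z-\xi_1}.
\end{equation}

\emph{Pre-critical $\bp_*$.} Here we only need that the analysis of \cite[\S5]{BFKL} is locally uniform in $\bp$. It ends with jumps $I+\cO(N^{-1})$ on the boundaries of two Airy discs, and $I+\cO(e^{-cN})$ on the lenses and on $\Gamma\setminus\Gamma_0$ outside the discs. Take the contours for $\bp_*$, and adjust them near the discs so that they end at $z_1(\bp)$ and $z_2(\bp)$. Use the adjusted arc $\Gamma_0^*$ as the cut of $\sqrt R$, $g$ and $b$. The constancy of $g_++g_--\cV$ on the cut and the construction of the parametrices use only $2g'=\cV'-\sqrt R$, and not the position of the cut. The exponential estimates come from strict inequalities on compact sets, which persist by Lemma \ref{curve}. Thus the first formula in \eqref{old} holds uniformly near $\bp_*$, with this cut. The $(1,2)$ entry gives in the same way $C_{\rm in}(0)=\alpha e^{N\beta}(1+\cO(N^{-1}))$ uniformly, where $\alpha\ne0$ and $\beta$ depend only on $\bp$.

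\subsection{The Painlev\'e II model problem}

Let $\Sigma_R$ be the union of the rays $\arg\zeta=\pm\pi/3$, and $\Sigma_L$ that of the rays $\arg\zeta=\pm2\pi/3$. Both are oriented upwards.

\begin{rhproblem}\label{RHm}
The matrix $m(\zeta)=m(\zeta;s)$ is bounded and analytic off $\Sigma_L\cup\Sigma_R$, tends to $I$ at infinity, and satisfies
$$m_+=m_-\begin{pmatrix}1&0\\e^{\theta}&1\end{pmatrix}\ \text{on }\Sigma_R,\qquad m_+=m_-\begin{pmatrix}1&-e^{-\theta}\\0&1\end{pmatrix}\ \text{on }\Sigma_L .$$
\end{rhproblem}

In the variable $i\zeta/2$ this is the RH problem of the Hastings--McLeod solution \cite{DZ,BDJ,FIKN}. It has a unique solution for every real $s$, and uniformly for bounded $s$,
\begin{equation}\label{m1}
m(\zeta)=I+\frac1\zeta\begin{pmatrix}-\int_s^\infty q^2&q(s)\\-q(s)&\int_s^\infty q^2\end{pmatrix}+\cO(\zeta^{-2}).
\end{equation}
We need a version that is uniform on the whole real line. Write $\sigma_3=\operatorname{diag}(1,-1)$ and
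$$\mathcal M(b)=\frac12\begin{pmatrix}b+b^{-1}&-i(b-b^{-1})\\i(b-b^{-1})&b+b^{-1}\end{pmatrix},\qquad M_s(\zeta)=\mathcal M\Big(\Big(\frac{\zeta+i\sqrt{2s_-}}{\zeta-i\sqrt{2s_-}}\Big)^{1/4}\Big).$$
Note that $\mathcal M(b)\mathcal M(b')=\mathcal M(bb')$, and that $M_s=I$ for $s\ge0$. Put $\widetilde q=q(s)-\sqrt{s_-/2}$.

\begin{lemma}\label{model}
There is $C_0$ such that, uniformly for $s\in\mathbb R$ and $|\zeta|\ge C_0(1+|s|)^{1/2}$,
\begin{equation}\label{modelest}
m\,e^{(\Theta-\theta)\sigma_3/2}M_s^{-1}=I+\mathcal D(\zeta)+\cO\Big(\frac{q(s)}{(1+|s|)|\zeta|^2}\Big),\qquad\mathcal D(\zeta)=\begin{pmatrix}-\frac{\cH}\zeta&\frac{\widetilde q}{\zeta+\sqrt{s_+}}\\[4pt]-\frac{\widetilde q}{\zeta-\sqrt{s_+}}&\frac\cH\zeta\end{pmatrix}.
\end{equation}
Moreover, $\cH$ and $\widetilde q$ are $\cO((1+|s|)^{-1})$ for $s\le0$, and $\cH=\cO(q^2)$ for $s\ge0$.
\end{lemma}

\begin{proof}
For bounded $s$ this follows from \eqref{m1}. The last claim follows from \eqref{qplus}. For large $|s|$ we deform the contours. In the region $|\zeta|\ge C_0(1+|s|)^{1/2}$ these deformations change the left side of \eqref{modelest} by $\cO(e^{-c|\zeta|^3})$, which the error term absorbs if $C_0$ is large.

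Let $s\to+\infty$. Move the contours to $\Sigma_R+\sqrt s$ and $\Sigma_L-\sqrt s$. Since $\theta(\sqrt s+y)=-\frac23s^{3/2}+\sqrt s\,y^2+\frac13y^3$ and $\theta$ is odd, the $L^1$ norms of $e^{\theta}$ and $e^{-\theta}$ on them are $\cO(q(s))$. The second column of $m$ is given in terms of the first by
$$m^{(2)}(\zeta)=\binom01-\frac1{2\pi i}\int_{\Sigma_L-\sqrt s}\frac{m^{(1)}(u)e^{-\theta(u)}}{u-\zeta}\,du,$$
and there is a similar formula for $m^{(1)}$. The contours are $2\sqrt s$ apart. So on and near $\Sigma_L-\sqrt s$, the column $m^{(1)}$ is $\cO(1)$ and its derivative is $\cO(s^{-1/2})$. Turning the rays through a small fixed angle if necessary, we may assume $|u-\zeta|\ge c|\zeta|$. Now insert
$$\frac1{u-\zeta}=-\frac1{\zeta+\sqrt s}+\frac{u+\sqrt s}{(\zeta+\sqrt s)(u-\zeta)}.$$
By \eqref{m1}, the first term contributes $(q,\cH)^{\mathsf T}/(\zeta+\sqrt s)$. In the second we use $(u+\sqrt s)e^{-\theta}=-(e^{-\theta})'/(u-\sqrt s)$ and integrate by parts. Since
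$$\frac{d}{du}\,\frac{m^{(1)}(u)}{(u-\sqrt s)(u-\zeta)}=\cO\Big(\frac1{s|\zeta|}\Big),$$
it contributes $\cO(q/(s|\zeta|^2))$. Replacing $\cH/(\zeta+\sqrt s)$ by $\cH/\zeta$ costs less than this. The first column is treated in the same way.

Let $s\to-\infty$ and $a=\sqrt{-2s}$. Let both contours run along $[-ia,ia]$ and then leave along the four curves $\arg(\zeta^2+a^2)=\pm2\pi/3$. We have $\Theta<0$ on the two right curves and $\Theta>0$ on the two left ones. On these curves $m\,e^{(\Theta-\theta)\sigma_3/2}$ has the jumps of RH problem \ref{RHm} with $\Theta$ in place of $\theta$. On the segment its jump is
$$\begin{pmatrix}e^{-\Theta_-}&-1\\1&0\end{pmatrix},\qquad\Theta_->0,$$
while $M_s$ has the same jump without the entry $e^{-\Theta_-}$. In the variable $y=\zeta/a$ the contours are fixed and $\Theta=\frac{a^3}3(y^2+1)^{3/2}$. This is the standard one-cut problem with large parameter $a^3$, global parametrix $M_s$ and Airy parametrices at $y=\pm i$ \cite{DZ,DKMVZ}. Hence for $|y|\ge2$ the left side of \eqref{modelest} is $I+L/y+\cO(a^{-3}y^{-2})$, with a constant matrix $L=\cO(a^{-3})$. The error is $\cO(a^{-1}\zeta^{-2})$, as required. Comparison with \eqref{m1} gives $L/y=\mathcal D(\zeta)$, and therefore $\cH,\widetilde q=\cO(a^{-2})$.
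\end{proof}

\subsection{Parametrices and final transformation}\label{crit}

Let $\bp_*$ be critical, and choose $U$ with $\overline U\cap K=\emptyset$. Take the curves \eqref{signs} for $\bp_*$, following $\zeta_*^{-1}(\Sigma_L)$ and $\zeta_*^{-1}(\Sigma_R)$ near $\overline U$. For $\bp$ near $\bp_*$, move them slightly so that in $U$ they are $\zeta^{-1}(\Sigma_L)$ and $\zeta^{-1}(\Sigma_R)$. By Lemma \ref{conf} there is $c>0$, independent of $\bp$, such that
\begin{equation}\label{signs2}
\Re\varphi\ge c\ \text{ on }\Gi\setminus U,\qquad\Re\varphi\le-c\ \text{ on }\Go\setminus U .
\end{equation}
Write $Z=N^{1/3}\zeta(z)$, so that $N\varphi(z)=\Theta(Z;s)$ near $\partial U$. We shrink the neighbourhood of $\bp_*$ until $|\tau|$ is so small that Lemma \ref{model} applies to $Z$ for $z\in\partial U$ and large $N$. By \eqref{qplus} we can also arrange that $e^{-cN}=\cO(\eta)$.

The global parametrix is $M=I$ for $w\le\wc$. For $w>\wc$ it is $M=\mathcal M(b)$, with $b$ cut along $[z_2,z_1]$. In that case Lemma \ref{conf} gives $z_1-z_2=2i\kappa\sqrt{-2\tau}\,(1+\cO(|\tau|^{1/2}))$, so outside $U$
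\begin{equation}\label{Mest}
M_{11}=M_{22}=1+\cO(\tau),\qquad M_{12}=-M_{21}=\frac{\kappa\sqrt{-s/2}}{N^{1/3}(z-c_0)}\big(1+\cO(|\tau|^{1/2})\big).
\end{equation}
Let $E=M(z)M_s(Z)^{-1}$. For $w\le\wc$ it is the identity. For $w>\wc$ it equals $\mathcal M(\widehat b)$, where
\begin{equation}\label{E}
\widehat b(z)^4=\frac{\zeta(z)-\zeta(z_1)}{z-z_1}\cdot\frac{z-z_2}{\zeta(z)-\zeta(z_2)}=1+\cO(|z_1-z_2|).
\end{equation}
Thus $E$ extends analytically to $U$, and $E=I+\cO(|\tau|^{1/2})$. With $\widetilde X=(X_1,e^{N\ell}X_2)$, define
$$S=\begin{cases}\widetilde X\,e^{N\chi\sigma_3/2}M^{-1}&\text{outside }U,\\\widetilde X\,e^{(\theta(Z;s)-N(\phi-\ell))\sigma_3/2}\,m(Z)^{-1}E^{-1}&\text{in }U.\end{cases}$$
In $U$ the jumps cancel, so $S$ is analytic there. On $(\Gi\cup\Go)\setminus U$ its jumps are $I+\cO(e^{-cN})$ by \eqref{signs2}. On $\partial U$, the exact identity \eqref{exact} and Lemma \ref{model} give
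$$S_{\rm out}=S_{\rm in}\,E\,\big[m\,e^{(\Theta-\theta)\sigma_3/2}M_s^{-1}\big](Z)\,E^{-1}=S_{\rm in}\,E\big(I+\mathcal D(Z)+\cO(\eta)\big)E^{-1}.$$
On this circle $\mathcal D(Z)$ is $\cO(N^{-1/3}q(s))$ for $s\ge0$ and $\cO(N^{-1/3}(1+|s|)^{-1})$ for $s\le0$. In the second case $\eta\asymp N^{-2/3}(1+|s|)^{-1/2}$. In both cases, therefore,
$$\|\mathcal D\|^2=\cO(\eta),\qquad\|\mathcal D\|\,\|E-I\|=\cO(\eta),\qquad N^{-1/3}|\cH|\,|\tau|^{1/2}=\cO(\eta).$$
So the jump on $\partial U$ is $I+\mathcal D(Z)+\cO(\eta)$. The Neumann series for this small norm problem gives $S=(1,0)(I+\mathcal D^{\rm pp})+\cO(\eta)$ on $K$, where $\mathcal D^{\rm pp}$ is the sum of the principal parts of $\mathcal D(N^{1/3}\zeta(z))$ in $U$. By Lemma \ref{conf} and \eqref{Mest},
$$S_1=1-\frac{\kappa\,\cH(s)}{N^{1/3}(z-c_0)}+\cO(\eta),\qquad S_2=\cO(\eta)+\begin{cases}\dfrac{\kappa_1q(s)}{N^{1/3}(z-\xi_1)},& w\le\wc,\\[8pt]\dfrac{\widetilde q}{\sqrt{-s/2}}\,M_{12},& w>\wc.\end{cases}$$
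Now $\widetilde X=SMe^{-N\chi\sigma_3/2}$. By \eqref{Mest}, the terms $S_2M_{21}$, $(S_1-1)M_{12}$ and $S_2(M_{22}-1)$ are all $\cO(\eta)$. We conclude that, uniformly on $K$,
\begin{align}
X_1&=e^{-N\chi/2}M_{11}\Big(1-\frac{\kappa\,\cH(s)}{N^{1/3}(z-c_0)}+\cO(\eta)\Big),\label{X1}\\
e^{N\ell-N\chi/2}X_2&=\cO(\eta)+\begin{cases}\dfrac{\kappa_1q(s)}{N^{1/3}(z-\xi_1)},& w\le\wc,\\[8pt]\dfrac{q(s)}{\sqrt{-s/2}}\,M_{12},& w>\wc.\end{cases}\label{X2}
\end{align}

\subsection{Proofs of Theorems \ref{main}, \ref{zeros} and \ref{norm}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bp_*$ be post-critical. Then (1) follows from \eqref{X} and $X_1=1+\cO(e^{-cN})$. Since $s\asymp N^{2/3}$, part (2) follows from \eqref{postX} and \eqref{qplus}. For pre-critical $\bp_*$ we have $\eta\asymp N^{-1}$, and the estimate was obtained in Section \ref{away}.

Let $\bp_*$ be critical. Outside $\Go$ we have $P_N=BX_1$. The logarithmic derivative of $Be^{-N\chi/2}$ is $\frac N2(\cV'-\sqrt R)$, so $Be^{-N\chi/2}M_{11}=\Pi e^{Ng}$ near infinity. Thus \eqref{X1} gives (1).

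Inside $\Gi$ we have $P_N=-AX_2$. There the main term of \eqref{X2} has modulus comparable to $N^{-1/3}q(s)$, so the relative error is $\cO(N^{-1/3}(1+|s|)^{-1})$. For $w\le\wc$, part (2) now follows from the value of $\ell$ in Lemma \ref{conf}. For $w>\wc$, on the upward segment $[z_2,z_1]$ we have $M_{12,+}=-M_{11,-}$ and $\chi_++\chi_-=2\ell-2\phi$. Hence $-Ae^{N\chi/2-N\ell}M_{12}$ is the continuation of $Be^{-N\chi/2}M_{11}$ along the real axis, from $+\infty$ through the segment. As $\Gamma_0$ avoids $[0,\infty)$, it equals $\Pi e^{Ng}$ near $[0,w]$. This gives (2).

For $w>\wc$ we have so far obtained analytic continuations of $\Pi e^{Ng}$ from $\infty$ or from $[0,w]$. It remains to see that they are the branches cut along $\Gamma_0(\bp)$. Fix $\bp$. The formulas show that $P_N$ has no zeros in $K$ for large $N$, whereas by \cite[Theorem 1.7]{BFKL} every point of $\Gamma_0(\bp)$ attracts zeros. So $\Gamma_0(\bp)$ avoids the interior of $K$, and the branches agree there.
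\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
By Theorem \ref{main}, each compact subset of $\overline\C\setminus\Gamma_0^*$ is free of zeros for large $N$. Moreover, off $\Gamma_0^*$ the function $\frac1N\log|P_N(z)|$ converges to $\int\log|z-u|\,d\mu_0(u)$, evaluated at $\bp_*$. Inside a closed $\Gamma_0^*$ this follows from \eqref{pot} together with \eqref{postX} or \eqref{X2}. In the latter case we use $\chi\to0$, $\ell\to\phi_*(\xi)$ and $\log q(s)=o(N)$. Potentials of weakly convergent measures on a fixed compact set converge in $L^1_{\rm loc}$. So every weak limit point of the zero counting measures has the same potential as the mother body almost everywhere, and hence equals it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
By compactness it suffices to work near one point $\bp_*$. If $\bp_*$ is not critical, then $|s|\asymp N^{2/3}$, and $N^{-1/3}\cH(s)=\cO(N^{-1})$ by Lemma \ref{model}. So in all cases \eqref{hC} and \eqref{stirling}, combined with Section \ref{away} or with \eqref{X1} at $z=0$, give uniformly
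$$h_N=\alpha N^{-1/2}e^{N\beta}\Big(1+\frac{\kappa\,\cH(s)}{c_0N^{1/3}}+\cO(\eta+N^{-1})\Big),$$
with constants $\alpha$ and $\beta$ that depend only on $\bp$. For $w\le\wc$ they are read off from \eqref{stirling}. For $w>\wc$, fix $\bp$ and let $N\to\infty$. The bracket tends to $1$, and comparison with \eqref{old} forces $e^\beta=e^{\ell_{\rm 2D}}$ and $\alpha=\pi\rho\sqrt{2\pi/T}$.
\end{proof}

\section{Proof of Theorem \ref{low}}\label{S5}

The critical value of $w$ for $\bp_t$ is $\cO(t)$, so $\bp_t$ is pre-critical for small $t$. Put $\cV_t=\cV_0+t\log z$ and $R_t=t^2R(\,\cdot\,;\bp_t)$. Then \eqref{gR} becomes $2tg'=\cV_t'-\sqrt{R_t}$. By \eqref{rescale} and Section \ref{S3}, the row vector $Y=(P_{n,N},C)$ has the jump $\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$ on an admissible curve, where $\omega=w^{-N(1+Q_0)}e^{-N\cV_t}$.

\emph{The limit $t\to0$.} The signs of its residues show that $\cV_0'$ has one simple zero $x_*\in(-1/w,0)$, with $\cV_0''(x_*)<0$, and one simple zero in $(w,\infty)$. The polynomial $tp_2(z;\bp_t)$ is affine in $t$, and the signs used in the proof of Lemma \ref{curve} persist at $t=0$. So $c_0$ and $R_t$ are analytic at $t=0$. The second paragraph of that proof applies also to $(\cV_0')^2$, which differs from the limit of $(tp_2/p_3)^2$ and has a double zero in $(w,\infty)$. It shows that $R_t\to(\cV_0')^2$. Hence $z_1,z_2\to x_*$.

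Take a small disc $U$ about $x_*$, with closure disjoint from $K\cup\{0\}$, and place the cuts of $\sqrt{R_t}$, $g'$ and $M=\mathcal M(b)$ inside $U$. By \cite[Proposition 3.1]{HuM}, an analytic family of quadratic differentials near a double zero has the form $(\zeta^2-a)\,d\zeta^2$, where $\zeta$ is conformal and $\zeta,a$ are analytic in the parameter. We apply this to $R_t\,dz^2$, normalised at $t=0$ by $\zeta^2/2=\cV_0-\cV_0(x_*)$ and $\zeta'(x_*)\in i\mathbb R_+$. Integrating $\sqrt{R_t}\,dz=\sqrt{\zeta^2-a}\,d\zeta$ around $\partial U$ gives $a=4t$. Thus $\zeta(z_1)=-2\sqrt t$ and $\zeta(z_2)=2\sqrt t$.

On the circle $|z|=|x_*|$, the function $\Re\cV_0$ attains its minimum only at $x_*$. It is also increasing on $(0,w)$. If $|x_*|\le w$, attach to the circle a thin loop around $[|x_*|,w]$. We obtain an admissible curve $\Gamma$ on which the minimum is still attained only at $x_*$. We adjust it to follow $\zeta^{-1}(\mathbb R)$ in $U$.

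\emph{The model.} Let $Y^H$ be the usual $2\times2$ RH matrix of the monic Hermite polynomial of degree $n$, with weight $e^{-Z^2/2}$ on $\mathbb R$. Let $g_H$ be the $g$-function of the semicircle law on $[-2\sqrt n,2\sqrt n]$. Put $L_H=(n/e)^n$ and $M_H=\mathcal M\big((\frac{Z-2\sqrt n}{Z+2\sqrt n})^{1/4}\big)$. The one-cut asymptotics \cite{DKMVZ}, in the variable $Z/\sqrt n$, give
$$\mathcal R_n(Z):=L_H^{-\sigma_3/2}Y^He^{-ng_H\sigma_3}L_H^{\sigma_3/2}M_H^{-1}=I+\frac{F_n}Z+\cO(Z^{-2}),\qquad F_n=\cO(n^{-1/2}),$$
uniformly for $n\ge1$ and $|Z|\ge3\sqrt n$. The diagonal of $F_n$ vanishes by parity. The squared Hermite norm is $\sqrt{2\pi}\,n!$, which gives $(F_n)_{12}=i\sqrt n\,(\Lambda_n-1)$.

\emph{Final transformation.} Put $Z=\sqrt N\zeta(z)$ and $\delta(z)=L_H^{-1/2}e^{ng_H(Z)-ng(z)}$ near $\partial U$. The function $L=\omega e^{Z^2/2}\delta^{-2}$ has logarithmic derivative $-N\sqrt{R_t}+\sqrt{Z^2-4n}\,Z'=0$. So $L$ is constant, and $\delta$ extends to a zero-free analytic function in $U$. By scaling, $L$ is the $n$-th power of a number that depends only on $t$. As in \eqref{E}, the matrix $E=MM_H(Z)^{-1}$ is analytic in $U$ and equals $I+\cO(\sqrt t)$. Define
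$$S=\begin{cases}(P_{n,N},C/L)\,e^{-ng\sigma_3}M^{-1}&\text{outside }U,\\(P_{n,N},C/L)\,\delta^{\sigma_3}\,Y^H(Z)^{-1}L_H^{\sigma_3/2}E^{-1}&\text{in }U.\end{cases}$$
Then $S$ is analytic in $U$. As $t\to0$, the function $-\frac1N\log|\omega e^{2ng}/L|$ tends to $\Re(\cV_0-\cV_0(x_*))$ on $\Gamma\setminus U$. The jump there is therefore $I+\cO(e^{-cN})$ for $t\le\varepsilon$. On $\partial U$ the jump is
$$E\,\mathcal R_n(Z)E^{-1}=I+F_n/Z+\cO(N^{-1}).$$
Outside $U$, the entry $M_{12}$ equals the principal part of $i\sqrt t/\zeta$ up to $\cO(t)$, and $(\Lambda_n-1)t=\cO(N^{-1})$. As in Section \ref{crit}, we obtain $S=(1,(\Lambda_n-1)M_{12})+\cO(N^{-1})$ on $K\cup\{0\}$. For points near $\Gamma$ we first move $\Gamma$ slightly. Hence
$$P_{n,N}\,e^{-ng}=M_{11}+\cO(N^{-1}),\qquad C(0)\,e^{ng(0)}/L=\Lambda_nM_{12}(0)+\cO(N^{-1}).$$
The first formula is the claim for $P_{n,N}$, the branch being identified as in the proof of Theorem \ref{main}. In the second, $|M_{12}(0)|\asymp\sqrt t$. All the gamma functions in \eqref{hC} have arguments of order $N$, so Stirling's formula gives
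$$h_{n,N}=\Lambda_n\,\alpha(t)\,n^{-1/2}e^{n\beta(t)}\big(1+\cO((nN)^{-1/2})\big).$$
The argument does not require $N$ to be an integer. We may therefore fix $t$, let $n\to\infty$, and identify $\alpha(t)$ and $e^{\beta(t)}$ from \eqref{old}. \qed

\section{Proof of Theorem \ref{many}}\label{S6}

\begin{lemma}\label{saddle}
For $i\ne j$, the function $u_j-u_i$ has exactly one critical point $\xi_{ij}$ in $\mathcal C_j$. This point is interior and non-degenerate, and $d_{ij}>0$. On $\partial\Delta_{ij}$, the function $u_i-u_j$ attains its maximum $-d_{ij}$ only at $\xi_{ij}$, and this maximum is non-degenerate.
\end{lemma}

\begin{proof}
As a function of $x_j$, the function $u_j$ increases up to its maximum $0$ at $x_j=Q_j/T$, and has negative derivative beyond it. Follow the shortest geodesic from $w_j$ towards $w_i$. Then $u_j-u_i$ starts from $-\infty$, and on reaching $\partial\mathcal C_j$ it is positive with negative derivative. So it has a positive maximum at an intermediate point $\xi_{ij}$. By reflection in the geodesic, $\xi_{ij}$ is a critical point on the sphere.

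The differential $d\log(\Phi_j/\Phi_i)$ has four simple poles, at $w_i$, $w_j$ and their antipodes. It therefore has exactly two zeros. These are $\xi_{ij}\in\mathcal C_j$ and $\xi_{ji}\in\mathcal C_i$, so both are simple.

On $\partial\Delta_{ij}$ the function $u_j$ is constant, and $x_i$ has a unique and non-degenerate minimum at $\xi_{ij}$. Since this circle lies outside $\mathcal C_i$, the last claim follows.
\end{proof}

\subsection{Iterated Cauchy integrals}

For $F$ analytic on $\mathcal C_j$, put
$$\mathcal K_{ij}F(z)=\frac1{2\pi i}\oint_{\partial\Delta_{ij}}\frac{\Phi_i(u)}{\Phi_j(u)}\,\frac{F(u)}{u-z}\,du .$$
On the circle itself we take the boundary value from outside $\Delta_{ij}$. By Lemma \ref{saddle}, Laplace's method applies. It gives $|a_{ij}|\asymp N^{-1/2}e^{-Nd_{ij}}$ and, for $z$ bounded away from $\xi_{ij}$,
\begin{equation}\label{laplace}
\mathcal K_{ij}F(z)=\frac{a_{ij}}{\xi_{ij}-z}\Big(F(\xi_{ij})+\cO\big(N^{-1}\sup_{\mathcal C_j}|F|\big)\Big).
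\end{equation}
If $z$ is near the circle, we first push the contour slightly away from $z$. This happens where the integrand is exponentially smaller than at $\xi_{ij}$.

Let $X_{(0)}=1$. If a path $\bj$ to $i$ is extended by the index $j$, let $X_{(\bj,j)}=\mathcal K_{ij}X_\bj$. This is well defined, since $X_\bj$ is analytic outside $\mathcal C_i$ and the caps are disjoint. Let $z$ be bounded away from all $\xi_{ij}$. Induction with \eqref{laplace} gives $X_\bj=a_\bj(1+\cO(N^{-1}))$ for each fixed path. It also gives, for all paths with $r\ge1$ steps,
$$|X_\bj(z)|\le C_1^r\,e^{-Nd(\bj)}/(1+|z|),$$
with $C_1$ independent of the path and of $N$.

Let $d_*=\min d_{ij}$. There are $k^r$ paths with $r$ steps. A non-simple one ending at $j$ has length at least $\max(D_j+2d_*,rd_*)$. So for large $N$, the non-simple paths to $j$ contribute $\cO(e^{-N(D_j+d_*)}/(1+|z|))$ in total. This is absorbed by the error term of a shortest path. Hence the sum $X_j$ of $X_\bj$ over all paths to $j$ converges, and
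\begin{equation}\label{Xj}
X_j=\sum_{\bj\text{ simple}}a_\bj\big(1+\cO(N^{-1})\big),\qquad X_0=1+\cO(e^{-Nd_*}).
\end{equation}
By construction,
\begin{equation}\label{system}
X_j=\delta_{j,0}+\sum_{i\ne j}\mathcal K_{ij}X_i ,
\end{equation}
and this identity also defines $X_j$ near the points $\xi_{ij}$.

\subsection{An exact formula for the polynomial}

\begin{lemma}\label{exactP}
Let $p=N(T-Q_0)$. For large $N$,
$$\nu_0W(z)P_N(z)=\sum_{j\in J(z)}\Phi_j(z)X_j(z),\qquad h_N=\pi\,\frac{\Gamma(NQ_0)\Gamma(p+1)}{\Gamma(NT+1)}\,X_0(0).$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree less than $NT$, with the inner product given by the weight $(1+|z|^2)^{-NT-1}$. The monomials form an orthogonal basis of $\mathcal P$. Rotations of the sphere act unitarily on $\mathcal P$. So for each $j\ge1$ the polynomials
$$e_{j,l}(z)=(z-w_j)^l(1+\overline{w_j}z)^{NT-1-l},\qquad0\le l<NT,$$
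also form an orthogonal basis. Define
$$f_j=\Phi_jX_j-\sum_{i\ne j}\mathbf 1_{\Delta_{ij}}\Phi_iX_i .$$
By \eqref{system} and the Plemelj formula, $f_j$ has no jumps and is entire. It is $\cO(z^{NT-1})$ at infinity, so $f_j\in\mathcal P$.

Near the antipode of $w_j$ we have $f_j=\Phi_jX_j$, so $f_j$ vanishes there to order at least $N(T-Q_j)$. For $j\ge1$ this places $f_j$ in the span of the $e_{j,l}$ with $l<NQ_j$. Hence $f_j$ is orthogonal to every multiple of $W$ in $\mathcal P$. For $j=0$ it says that $f_0=\nu_0X_0(0)z^p+\cO(z^{p+1})$ at the origin.

Now let $f=\sum_jf_j$. For fixed $i$ the sets $\Delta_{ij}$ lie in different caps, so $f(z)=\sum_{i\in J(z)}\Phi_i(z)X_i(z)$. Near $w_j$ we have $J(z)=\{j\}$. It follows that $f$ is divisible by $W$, and that $f=\nu_0z^p(1+\cO(1/z))$ at infinity. Thus $f/(\nu_0W)$ is monic of degree $N$. Every $f_j$ is orthogonal to $z^lW$ for $l<N$, and so $f=\nu_0WP_N$. Finally,
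$$\nu_0h_N=\langle f,WP_N\rangle=\langle f_0,WP_N\rangle=\nu_0X_0(0)\,\|z^p\|^2,$$
and Euler's beta integral evaluates $\|z^p\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Lemma \ref{exactP} and \eqref{Xj} give \eqref{manyP} and the formula for $h_N$.

Suppose that the shortest paths are unique. Then $\frac1N\log|X_j(z)|\to-D_j$ for every fixed $z$ other than the limits of the $\xi_{ij}$. For $i\ne j$, the function $u_i-u_j$ is non-constant and harmonic off four points, so the set where $u_i-D_i=u_j-D_j$ has zero area. For almost every $z$, one index $j$ therefore dominates in \eqref{manyP}, and $\frac1N\log|P_N(z)|$ tends to the right side of \eqref{manymu}. In a fixed neighbourhood of infinity $J(z)=\{0\}$, so the zeros remain bounded. Weak convergence now follows as in the proof of Theorem \ref{zeros}.
\end{proof}

\end{document}
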